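\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The Benjamin--Ono equation in $L^2$]{A short proof of well-posedness for the Benjamin--Ono equation in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molinet and Pilod proved that the Benjamin--Ono equation is globally well-posed in $H^s(\R)$, $s\ge0$, with uniqueness in three explicit classes. We give a short proof of their full theorem. It rests on the fact that $e^{-iF/2}P_+u$, where $\partial_xF=u$, solves a Schr\"odinger equation with a single cubic term, which the $L^4$ Strichartz estimate controls. The proof also gives uniqueness in the larger class $L^\infty_TL^2_x\cap L^4_{x,T}$.
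\end{abstract}

\maketitle

\section{Introduction}

The Benjamin--Ono equation \cite{Be,On} models long internal waves in a deep stratified fluid. We study its Cauchy problem on the line,
\begin{equation}\label{BO}
\partial_tu+\cH\partial_x^2u=u\partial_xu,\qquad u(x,0)=u_0(x),
\end{equation}
where $u$ is real-valued and $\cH$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$.

Energy methods give global well-posedness for smooth data \cite{Io,ABFS}. Rough data cannot be reached by a direct iteration, because the flow map is not $C^2$ in any Sobolev space \cite{MST}. Tao \cite{Ta} reached $H^1(\R)$ by means of the gauge transform
\begin{equation}\label{tao}
w=\partial_xP_{+hi}\big(e^{-\frac i2F}\big),\qquad \partial_xF=u,
\end{equation}
where $P_{+hi}$ selects the high positive frequencies. Combining this idea with Bourgain spaces, Burq and Planchon \cite{BP} treated $H^s(\R)$ for $s>\frac14$, and Ionescu and Kenig \cite{IK} treated $s\ge0$. Molinet and Pilod \cite{MP} then shortened the proof and strengthened the uniqueness statement. The equation for $w$ is still quadratic, and the core of \cite{MP} is a set of bilinear estimates in Bourgain spaces.

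Other proofs have appeared since. Ifrim and Tataru \cite{IT} avoid Bourgain spaces. They apply a partial normal form and a paradifferential gauge to each dyadic block, propagate Strichartz and bilinear $L^2$ bounds, and carry out a second analysis for the linearized equation. Using complete integrability, Talbut \cite{Tal} recovered the $L^2$ result, and Killip, Laurens and Vi\c san \cite{KLV} reached the sharp range $s>-\frac12$. These three works give uniqueness among limits of smooth solutions. Unconditional uniqueness was pushed to $s>3-\sqrt{33/4}$ by Mo\c sincat and Pilod \cite{MoP}, after work of Kishimoto \cite{Ki} on the torus.

Our purpose is to prove the whole of \cite[Theorem 1.1]{MP} without bilinear dispersive estimates and without integrability. The spaces below are defined in Subsection \ref{FS}, and the primitive $F[u]$ in \eqref{defF}.

\begin{theorem}\label{main}
Let $s\ge0$.

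\noindent\underline{Existence:} For every real $u_0\in H^s(\R)$ and every $T>0$, problem \eqref{BO} has a solution such that
\begin{gather}
u\in C([0,T];H^s(\R))\cap X^{s-1,1}_T\cap L^4_TW^{s,4}_x,\label{classu}\\
w=\partial_xP_{+hi}\big(e^{-\frac i2F[u]}\big)\in Y^s_T.\label{classw}
\end{gather}

\noindent\underline{Uniqueness:} It is the only solution with initial value $u_0$ in the class
\begin{equation}\label{classuniq}
L^\infty(0,T;L^2(\R))\cap L^4(\R\times(0,T)).
\end{equation}

\noindent The solution is global, $u\in C_b(\R;L^2(\R))$, and the map $u_0\mapsto u$ is continuous from $H^s(\R)$ to $C([0,T];H^s(\R))$.
\end{theorem}

\begin{remark}
The uniqueness classes of \cite{MP} are:
\begin{itemize}
\item[i)] the class \eqref{classuniq} with the additional condition $w\in X^{0,1/2}_T$;
\item[ii)] $L^\infty_TH^s_x\cap L^4_TW^{s,4}_x$, for $s>0$;
\item[iii)] $L^\infty_TH^s_x$, for $s>\frac14$.
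\end{itemize}
All three are contained in \eqref{classuniq}. For iii) this follows from $H^{1/4}\subset L^4$, which also covers $s=\frac14$. We do not recover the lower unconditional threshold of \cite{MoP}.
\end{remark}

The idea is to project $u$ onto positive frequencies \emph{before} multiplying by the gauge. With $E=e^{-iF/2}$ and $u_\pm=P_\pm u$, one has the exact identity
\begin{equation}\label{key}
(\partial_t-i\partial_x^2)(Eu_+)=-E\,\partial_xP_-\big(|u_+|^2\big).
\end{equation}
The right-hand side has a positive frequency only when $E$ carries the largest frequency. The derivative can then be moved onto $E$, and $|\partial_xE|=\frac12|u|$. Hence the high positive frequencies of \eqref{key} can be estimated like the cubic Schr\"odinger equation, with the nonlinearity in $L^{4/3}_{x,t}$. This estimate applies directly to every solution in the class \eqref{classuniq}, so a single argument gives the a priori bound, the convergence of smooth approximations and uniqueness. Bourgain spaces enter only at the end, when we check that the solution belongs to them.

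Let us say what is borrowed. The reduction to a cubic equation by a gauge and a normal form is the strategy of \cite{IT}. The computation closest to \eqref{key} is the first normal form step in \cite{MoP}; see also \cite{Ki}. Up to cutoffs and constants, the boundary term of that step is the positive frequency part of $Eu_-=Eu-Eu_+$, and its two cubic terms add up to ours. In those papers the cubic terms undergo a second normal form. Our observation is that the closed form \eqref{key} needs no further reduction, even at $s=0$. The estimate that moves the derivative is a case of Calder\'on's commutator theorem \cite{Ca}, used for this equation in \cite{Mo,MP}; we include a proof. The primitive $F[u]$ comes from \cite{BP}. The inversion of the gauge and the comparison of solutions whose data share their low frequencies follow \cite{MP}. Our bounds on frequency tails play the role of the frequency envelopes of \cite{Ta}.

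Section 2 contains the notation and the linear and product estimates. In Section 3 we prove \eqref{key} and deduce the a priori estimates. Theorem \ref{main} is proved in Section 4.

\section{Notation, function spaces and preliminary estimates}

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$. The letters $K,M,N$ denote dyadic numbers $1,2,4,\dots$, and constants never depend on them. The Fourier multiplier in $x$ with symbol $m$ is $m(D)$, and the \emph{spectrum} of a function is the support of its Fourier transform in $x$.

Fix $\eta\in C_0^\infty(\R)$ supported in $[-2,2]$, with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Put $\phi(\xi)=\eta(\xi)-\eta(2\xi)$ and
\[
P_N=\phi(D/N),\quad P_{lo}=\eta(D),\quad P_{hi}=1-P_{lo},\quad
P_\pm=\mathbf 1_{\R_\pm}(D),\quad P_{+hi}=P_+P_{hi}.
\]
We write $f_\pm=P_\pm f$, so that $i\cH f=f_+-f_-$. We mostly use the sharp cutoffs
\[
\Pi_N=\mathbf 1_{\{\xi>N\}}(D),\qquad Q_N=\mathbf 1_{\{|\xi|>N\}}(D).
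\]
By M. Riesz's theorem, $P_\pm$, $\Pi_N$ and $Q_N$ are bounded on $L^p$ for $1<p<\infty$, uniformly in $N$. If $f$ is real, then $f_-=\overline{f_+}$ and $Q_Nf=2\operatorname{Re}\Pi_Nf$. Finally, we set
\[
\cL=\partial_t-i\partial_x^2 .
\]
This operator coincides with $\partial_t+\cH\partial_x^2$ on positive frequencies.

\subsection{Function spaces}\label{FS}
For a compact interval $I$, our working norm is
\[
\|f\|_{S_I}=\sup_{t\in I}\|f(t)\|_{L^2}+\|f\|_{L^4(\R\times I)},
\]
and $S_T=S_{[0,T]}$. A \emph{solution} on $I$ is a real $u\in L^\infty(I;L^2)$ with $\partial_tu+\cH\partial_x^2u=\frac12\partial_x(u^2)$ in the sense of distributions. Since $\partial_tu\in L^\infty(I;H^{-2})$, it has a representative that is weakly continuous with values in $L^2$, and we always choose that one. Thus \eqref{classuniq} means $u\in S_T$.

The other spaces in Theorem \ref{main} are those of \cite{MP}. We set $\|f\|_{W^{s,4}}=\|(1-\partial_x^2)^{s/2}f\|_{L^4}$. With $\jb{\xi}=1+|\xi|$, $\sigma=\tau+\xi|\xi|$, and $\widehat f$ the space-time Fourier transform, let
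\begin{gather*}
\|f\|_{X^{s,b}}=\|\jb{\xi}^s\jb{\sigma}^b\widehat f\,\|_{L^2_{\xi,\tau}},\qquad
\|f\|_{Z^{s,0}}=\|\jb{\xi}^s\widehat f\,\|_{L^2_\xi L^1_\tau},\\
\|f\|_{Y^s}=\|f\|_{X^{s,1/2}}+\|P_{lo}f\|_{Z^{s,0}}+\Big(\sum_N\|P_Nf\|_{Z^{s,0}}^2\Big)^{1/2}.
\end{gather*}
A subscript $T$ denotes restriction to the time interval $[0,T]$. By Plancherel's theorem,
\begin{equation}\label{raise}
\|f\|_{X^{s,b+1}}\lesssim\|f\|_{X^{s,b}}+\|(\partial_t+\cH\partial_x^2)f\|_{X^{s,b}}.
\end{equation}

\begin{lemma}\label{embed}
For every $s\in\R$, we have $X^{s-1,1}\cap\big(X^{s,3/5}+X^{s+1,0}\big)\subset Y^s$.
\end{lemma}

\begin{proof}
If $f$ belongs to the left-hand side, then $m\jb{\xi}^s\widehat f\in L^2$, where
\[
m=\min\big(\jb{\sigma}^{3/5},\jb{\xi}\big)+\jb{\sigma}/\jb{\xi}.
\]
Separating the cases $\jb{\sigma}\le\jb{\xi}^2$ and $\jb{\sigma}>\jb{\xi}^2$ shows that $m\ge\jb{\sigma}^{1/2}$. Moreover, uniformly in $\xi$,
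\[
\int m^{-2}\,d\tau\le\int\jb{\sigma}^{-6/5}d\sigma+\int\big(\jb{\xi}+|\sigma|/\jb{\xi}\big)^{-2}d\sigma\lesssim1.
\]
Using $\sum_N\phi(\xi/N)^2\lesssim1$ and the Cauchy--Schwarz inequality in $\tau$, we obtain
$\|f\|_{Y^s}\lesssim\|f\|_{X^{s,1/2}}+\|f\|_{Z^{s,0}}\lesssim\|m\jb{\xi}^s\widehat f\,\|_{L^2}$.
\end{proof}

\subsection{Linear estimates}
We need two standard forms of the Strichartz estimates; see \cite[\S2.3, \S2.6]{Tb}. First, if $T\le1$, $z:[0,T]\to L^2$ is weakly continuous and $\cL z\in L^{4/3}$, then
\begin{equation}\label{strich}
\|z\|_{S_T}\lesssim\|z(0)\|_{L^2}+\|\cL z\|_{L^{4/3}(\R\times[0,T])}.
\end{equation}
This is the estimate for the admissible pairs $(\infty,2)$ and $(8,4)$, combined with H\"older's inequality in time. Second, the pair $(6,6)$ gives $X^{0,8/15}\subset L^6(\R^2)$. Interpolation with $X^{0,0}=L^2$ gives $X^{0,2/5}\subset L^4$, and by duality
\begin{equation}\label{dual}
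\|f\|_{X^{0,-2/5}}\lesssim\|f\|_{L^{4/3}(\R^2)}.
\end{equation}

\subsection{Product estimates}
Let $\cA$ be the space of functions on $\R$ with $\|f\|_{\cA}=\|f\|_{L^\infty}+\|f'\|_{L^2}<\infty$. Multiplication by $f\in\cA$ is bounded on $H^1$, hence on $H^{-1}$, with norm $\lesssim\|f\|_{\cA}$. For such $f$ we define $\Pi_Nf=\partial_x^{-1}\Pi_Nf'\in H^1$. Then $f-\Pi_Nf$ has spectrum in $(-\infty,N]$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{bern}
\|\Pi_Nf\|_{L^\infty}\lesssim N^{-1/2}\|\Pi_Nf'\|_{L^2}.
\end{equation}
If $g\in H^{-1}$ has spectrum in $(-\infty,b]$, then $(f-\Pi_Nf)g$ has spectrum in $(-\infty,N+b]$, as one sees by approximating $\widehat g$ by test functions. In particular,
\begin{equation}\label{supp}
\Pi_N(fg_-)=\Pi_N\big((\Pi_Nf)\,g_-\big),\qquad g\in H^{-1}.
\end{equation}

\begin{lemma}\label{prod}
Let $p\in\{2,4\}$, $f\in\cA$ and $g\in L^2\cap L^p$. Then
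\begin{align}
\|\Pi_N(fg_-)\|_{L^p}&\lesssim N^{-1/2}\|\Pi_Nf'\|_{L^2}\|g\|_{L^p},\label{prod1}\\
\|\Pi_{2N}(fg)\|_{L^p}&\lesssim\|f\|_{L^\infty}\|\Pi_Ng\|_{L^p}+N^{-1/2}\|\Pi_Nf'\|_{L^2}\|g\|_{L^p}.\label{prod2}
\end{align}
If in addition $f'\in L^4$ and $\frac1q=\frac14+\frac1p$, then
\begin{equation}\label{cald}
\|\Pi_N(f\,\partial_xg_-)\|_{L^q}\lesssim\|\Pi_Nf'\|_{L^4}\|g\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{prod1} follows from \eqref{supp} and \eqref{bern}. Next, the product $(f-\Pi_Nf)(g-\Pi_Ng)$ has spectrum in $(-\infty,2N]$. Hence
\[
\Pi_{2N}(fg)=\Pi_{2N}\big(f\,\Pi_Ng+(\Pi_Nf)(g-\Pi_Ng)\big),
\]
and \eqref{prod2} follows from \eqref{bern}.

To prove \eqref{cald} we may assume, by \eqref{supp}, that $f=\Pi_Nf$. Then $f=\sum_KP_Kf$ in $H^1$. Let $h$ be a Schwartz function and $k=\Pi_Nh$. In $\int P_Kf\,\partial_xg_-\,\overline k\,dx$, the frequency of $P_Kf$ is the sum of the absolute values of the frequencies of $g_-$ and $k$. Both are therefore at most $2K$. With $m_1(\xi)=\phi(\xi)/\xi$ and $m_2(\xi)=\xi\eta(\xi/2)$, this gives
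\[
\int f\,\partial_xg_-\,\overline k\,dx
=\sum_K\int m_1(\tfrac DK)f'\cdot m_2(\tfrac DK)g_-\cdot\overline{\eta(\tfrac D{2K})k}\,dx.
\]
If $\mathcal M$ is the Hardy--Littlewood maximal operator, the modulus of the sum is at most a constant times
\[
\Big\|\Big(\sum_K|m_1(\tfrac DK)f'|^2\Big)^{1/2}\Big\|_{L^4}
\Big\|\Big(\sum_K|m_2(\tfrac DK)g_-|^2\Big)^{1/2}\Big\|_{L^p}\|\mathcal Mk\|_{L^{q'}}.
\]
Since $m_j\in C_0^\infty$ and $m_j(0)=0$, both square functions are bounded on $L^2$ and $L^4$ by the Littlewood--Paley inequality \cite[\S6.1]{Gr}. By the maximal theorem, the product is $\lesssim\|f'\|_{L^4}\|g\|_{L^p}\|h\|_{L^{q'}}$. Duality gives \eqref{cald}.
\end{proof}

\section{A priori estimates}

\subsection{The gauge transformation}
Fix a real $\psi\in C_0^\infty(\R)$ with $\int\psi=1$. For a solution $u$ on an interval containing $0$, define $F=F[u]$ as in \cite{BP,MP} by
\begin{equation}\label{defF}
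F(x,t)=\int\psi(y)\int_y^xu(z,t)\,dz\,dy+\int_0^t\!\!\int\Big(\frac12\psi u^2-u\,\cH\psi'\Big)dy\,dt'.
\end{equation}
This function is real and continuous, and
\begin{equation}\label{eqF}
\partial_xF=u,\qquad\partial_tF=-\cH\partial_xu+\tfrac12u^2.
\end{equation}
Indeed, the two sides of the second equation have the same $x$-derivative and the same integral against $\psi$. The equations \eqref{eqF} determine $F$ up to a constant. We set
\[
E=e^{-\frac i2F},\qquad v=Eu_+ .
\]
Then $|E|=1$, $\partial_xE=-\frac i2Eu$, and $v$ is weakly continuous in $L^2$.

\begin{lemma}\label{gauge}
If $u\in S_I$ is a solution, then in the sense of distributions
\begin{equation}\label{eqEv}
\cL E=-E\,\partial_xu_-,\qquad\cL v=-E\,\partial_xP_-\big(|u_+|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth. By \eqref{eqF},
\[
\cL E=\Big(\frac i2\cH\partial_xu-\frac i4u^2\Big)E-i\Big(-\frac i2\partial_xu-\frac14u^2\Big)E=-E\,\partial_xu_-.
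\]
Since $P_+(u^2)=u_+^2+2P_+(u_+u_-)$, we also have $\cL u_+=u_+\partial_xu_++\partial_xP_+(u_+u_-)$. Therefore
\begin{align*}
\cL(Eu_+)&=(\cL E)u_++E\,\cL u_+-2i\,\partial_xE\,\partial_xu_+\\
&=E\big[-u_+\partial_xu_-+u_+\partial_xu_++\partial_xP_+(u_+u_-)-u\,\partial_xu_+\big]\\
&=E\big[\partial_xP_+(u_+u_-)-\partial_x(u_+u_-)\big]=-E\,\partial_xP_-\big(|u_+|^2\big).
\end{align*}

In general, let $\rho_n$ be a standard mollifier in $x$. Put $u^n=\rho_n*u$, $F^n=\rho_n*F$ and $E^n=e^{-iF^n/2}$. These functions are smooth in $x$ and Lipschitz in $t$. The pair $(u^n,F^n)$ satisfies \eqref{eqF} with the extra term $r^n=\frac12\big(\rho_n*(u^2)-(u^n)^2\big)$ in $\partial_tF^n$. The computation above then gives \eqref{eqEv} for $E^n$ and $E^nu^n_+$, with the respective extra terms
\[
-\tfrac i2E^nr^n\qquad\text{and}\qquad E^n\big(\partial_xP_+r^n-\tfrac i2r^nu^n_+\big).
\]
Now $u^n\to u$ in $(L^2\cap L^4)(\R\times I)$, so $r^n\to0$ and $|u^n_+|^2\to|u_+|^2$ in $L^2(\R\times I)$. Also $F^n\to F$ uniformly, because $|F(x,t)-F(y,t)|\le|x-y|^{1/2}\|u(t)\|_{L^2}$. Hence $E^n(t)\to E(t)$ in $\cA$ for each $t$, with a uniform bound. As $\cA$ acts boundedly on $H^{-1}$, every term converges in the sense of distributions, and the extra terms tend to zero.
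\end{proof}

\subsection{Estimates in $L^2$}

\begin{proposition}\label{L2}
There exist $\eps_0\in(0,1]$ and $C_0\ge1$ with the following property. Let $T\le1$, and let $u_1,u_2$ be solutions on $[0,T]$ with $\|u_j\|_{S_T}\le\eps_0$. Then
\begin{equation}\label{bound}
\|u_1\|_{S_T}\le C_0\|u_1(0)\|_{L^2}.
\end{equation}
If the Fourier transforms of $u_1(0)$ and $u_2(0)$ agree on $[-1,1]$, then also
\begin{equation}\label{lip}
\|u_1-u_2\|_{S_T}\le C_0\|u_1(0)-u_2(0)\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_T$, and let $F_j,E_j,v_j$ correspond to $u_j$. Set
\[
z=u_1-u_2,\qquad d=\|z\|_S,\qquad\mu=\|z(0)\|_{L^2}+\|u_2\|_S\,\sup_{x,t}|E_1-E_2|.
\]
We first show that $d\lesssim\mu$, with no assumption on the initial values. Implicit constants do not depend on $\eps_0$ or $T$.

The identities $E_1u_1-E_2u_2=E_1z+(E_1-E_2)u_2$ and $v_1-v_2=E_1z_++(E_1-E_2)P_+u_2$ give
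\begin{equation}\label{triv}
\|\partial_x(E_1-E_2)\|_S\le d+\mu,\qquad
\|v_1-v_2-E_1z_+\|_S+\|(v_1-v_2)(0)\|_{L^2}\lesssim\mu.
\end{equation}
By Lemma \ref{gauge},
\[
\cL(v_1-v_2)=-E_1\partial_xP_-\big(|P_+u_1|^2-|P_+u_2|^2\big)-(E_1-E_2)\partial_xP_-\big(|P_+u_2|^2\big).
\]
Estimate \eqref{cald} with $p=2$ and H\"older's inequality yield
\[
\|\cL\Pi_1(v_1-v_2)\|_{L^{4/3}_{x,t}}\lesssim\eps_0^2(d+\mu).
\]
From \eqref{strich} and \eqref{triv} we deduce $\|\Pi_1(E_1z_+)\|_S\lesssim\mu+\eps_0d$. We remove the gauge by applying \eqref{prod2} with $f=\overline{E_1}$ and $g=E_1z_+$:
\[
\|Q_2z\|_S\le2\|\Pi_2z\|_S\lesssim\|\Pi_1(E_1z_+)\|_S+\eps_0d\lesssim\mu+\eps_0d.
\]
For the low frequencies, Bernstein's inequality and Duhamel's formula for \eqref{BO} give
\[
\|(1-Q_2)z\|_S\lesssim\|z(0)\|_{L^2}+\|(u_1+u_2)z\|_{L^2_{x,t}}\lesssim\mu+\eps_0d.
\]
Adding the last two bounds, we get $d\lesssim\mu$ if $\eps_0$ is small. The choice $u_2=0$ proves \eqref{bound}.

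For \eqref{lip} we must bound $G=F_1-F_2$. Since $\widehat{z(0)}$ vanishes on $[-1,1]$, the function $g=\partial_x^{-1}z(0)$ satisfies $\|g\|_{L^\infty}\lesssim d$. By \eqref{defF}, $G(0)=g-\int\psi g$, so $\|G(0)\|_{L^\infty}\lesssim d$. By \eqref{eqF} and Bernstein's inequality,
\[
\|P_{hi}G\|_{L^\infty_x}\lesssim\|z\|_{L^2_x}\le d,\qquad
\|\partial_tP_{lo}G\|_{L^\infty_x}\lesssim\|z\|_{L^2_x}+\|(u_1+u_2)z\|_{L^1_x}\lesssim d.
\]
Hence $|E_1-E_2|\le|G|\lesssim d$ on $\R\times[0,T]$. It follows that $d\lesssim\mu\lesssim\|z(0)\|_{L^2}+\eps_0d$, which proves \eqref{lip} for small $\eps_0$.
\end{proof}

\subsection{Estimates in $H^s$ for $s>0$}
We measure the regularity of a solution $u\in S_I$ by its frequency tails
\[
a_N=a_N(u,I)=\|\Pi_Nu\|_{S_I}+\|\Pi_N(Eu)\|_{S_I}+\|\Pi_N(\overline Eu)\|_{S_I}.
\]
They do not change when a real constant is added to $F$. Moreover $a_M\lesssim a_N\lesssim\|u\|_{S_I}$ for $M\ge N$.

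\begin{proposition}\label{Hs}
If $\eps_0$ is small enough, the following holds for all $s>0$. Let $u$ be a solution on $I=[0,1]$ with $\|u\|_{S_1}\le\eps_0$ and $u(0)=u_0\in H^s$. Then, for every $M$,
\begin{equation}\label{tail}
\sum_{N\ge8M}N^{2s}a_N^2\le C_s\big(\|Q_Mu_0\|_{H^s}^2+M^{-1}\|u_0\|_{H^s}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_1$. Since $Eu=v+Eu_-$, estimate \eqref{prod1} gives
\[
\|\Pi_N(Eu)\|_S\lesssim\|\Pi_Nv\|_S+\eps_0\|\Pi_N(Eu)\|_S.
\]
By \eqref{eqEv}, \eqref{strich} and \eqref{cald},
\[
\|\Pi_Nv\|_S\lesssim\|\Pi_Nv(0)\|_{L^2}+\eps_0^2\|\Pi_N(Eu)\|_S.
\]
All these norms are finite. So, for small $\eps_0$, we have $\|\Pi_Nv\|_S\lesssim\|\Pi_Nv(0)\|_{L^2}$ for every $N$. Now apply \eqref{prod2} to $Eu$ and $\overline Eu$, then to $u_+=\overline Ev$, and then to $v(0)=E(0)P_+u_0$:
\begin{align*}
a_{8N}&\lesssim\|\Pi_{4N}u\|_S+N^{-1/2}a_N,\\
\|\Pi_{4N}u\|_S&\lesssim\|\Pi_{2N}v\|_S+N^{-1/2}a_N,\\
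\|\Pi_{2N}v(0)\|_{L^2}&\lesssim\|\Pi_Nu_0\|_{L^2}+N^{-1/2}a_N.
\end{align*}
Chaining these inequalities gives
\begin{equation}\label{rec}
a_{8N}\lesssim\|\Pi_Nu_0\|_{L^2}+N^{-1/2}a_N.
\end{equation}

From here on, constants may depend on $s$ and on the exponent $\alpha$ below. Since $s>0$, summing a geometric series under the Fourier integral gives
\begin{equation}\label{geom}
\sum_{N\ge M}N^{2s}\|\Pi_Nu_0\|_{L^2}^2\lesssim\|Q_Mu_0\|_{H^s}^2.
\end{equation}
Let $\Sigma_\alpha=\sum_NN^{2\alpha}a_N^2$. By \eqref{bound} we have $a_N\lesssim\|u_0\|_{L^2}$, so $\Sigma_\alpha\lesssim\|u_0\|_{L^2}^2$ for $\alpha<0$. For $\alpha\le s$, \eqref{rec} and \eqref{geom} give
\[
\Sigma_\alpha\lesssim\|u_0\|_{H^s}^2+\Sigma_{\alpha-1/2}.
\]
After finitely many steps we obtain $\Sigma_s\lesssim\|u_0\|_{H^s}^2$. Finally, by \eqref{rec} and \eqref{geom} again, the left-hand side of \eqref{tail} is $\lesssim\|Q_Mu_0\|_{H^s}^2+M^{-1}\Sigma_s$.
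\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\eps_0$ and $C_0$ as in Propositions \ref{L2} and \ref{Hs}. The equation is invariant under time translations, under the reflection $u(x,t)\mapsto u(-x,-t)$, and under the scaling $u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$. We take $1/\lambda$ dyadic, so that
\begin{equation}\label{scale}
\|u_\lambda(0)\|_{L^2}=\lambda^{1/2}\|u(0)\|_{L^2},\qquad
\|u_\lambda\|_{S_{\lambda^{-2}I}}\le\lambda^{1/4}\|u\|_{S_I}.
\end{equation}

\subsection{Uniqueness}
Let $u_1,u_2\in S_T$ be solutions with the same initial value. By \eqref{scale} we may assume that $\|u_j\|_{S_T}\le\eps_0$, at the price of a larger $T$. Applying \eqref{lip} on successive intervals of length at most $1$ gives $u_1=u_2$.

\subsection{Existence and continuity of the flow map}
As in \cite{MP,IT}, we start from the classical theory \cite{Io,ABFS}: each real $u_0\in H^3$ generates a solution in $C(\R;H^3)$ with constant $L^2$ norm, and the solution map is continuous from $H^3$ to $C([0,1];H^3)$.

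Let $B$ be the set of real $u_0$ with $\|u_0\|_{L^2}<\eps_0/(2C_0)$. For $u_0\in B$, let $\Phi_M(u_0)$ be the classical solution with initial value $(1-Q_M)u_0$. The map $\Phi_M$ is continuous from $B\subset L^2$ to $C([0,1];H^3)$.

The function $T\mapsto\|\Phi_M(u_0)\|_{S_T}$ is continuous on $[0,1]$ and starts below $\eps_0/2$. By \eqref{bound}, it takes no value in $(\eps_0/2,\eps_0]$. Hence $\|\Phi_M(u_0)\|_{S_1}\le\eps_0/2$, and \eqref{lip} gives
\[
\|\Phi_N(u_0)-\Phi_M(u_0)\|_{S_1}\le C_0\|Q_Mu_0\|_{L^2},\qquad N\ge M.
\]
The right-hand side tends to zero as $M\to\infty$, uniformly on compact subsets of $B$. So $\Phi_M$ converges to a continuous map $\Phi:B\to C([0,1];L^2)\cap S_1$. The limit $\Phi(u_0)$ solves \eqref{BO}, has constant $L^2$ norm, and satisfies $\|\Phi(u_0)\|_{S_1}\le\eps_0$.

If $s>0$ and $u_0\in B\cap H^s$, then \eqref{tail} gives
\[
\sup_{0\le t\le1}\|Q_{8M}\Phi(u_0)(t)\|_{H^s}^2\lesssim\|Q_Mu_0\|_{H^s}^2+M^{-1}\|u_0\|_{H^s}^2.
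\]
The maps $(1-Q_{8M})\Phi$ are continuous from $B\cap H^s$ to $C([0,1];H^s)$. By the last estimate, they converge to $\Phi$ uniformly on $H^s$-compact sets. Thus $\Phi$ is also continuous from $B\cap H^s$ to $C([0,1];H^s)$.

Since the $L^2$ norm is conserved, we can iterate the construction, and by reflection we can do so in both time directions. For $u_0\in B\cap H^s$, $s\ge0$, this yields a solution $u\in C(\R;H^s)$ with $\|u\|_{S_{[n,n+1]}}\le\eps_0$ for all $n\in\mathbb Z$. If $s>0$, Proposition \ref{Hs} applies to each translate $u(\cdot,n+\cdot)$. Therefore, for every compact interval $I$,
\begin{equation}\label{sum}
u\in S_I,\qquad\text{and}\qquad\sum_NN^{2s}a_N(u,I)^2<\infty\quad\text{if }s>0.
\end{equation}

By \eqref{scale}, a single scaling maps any given bounded set of data into $B$. Property \eqref{sum} is preserved by scaling, because $F[u_\lambda](x,t)-F[u](\lambda x,\lambda^2t)$ is constant by \eqref{eqF}. Hence every real $u_0\in H^s$ generates a solution $u\in C(\R;H^s)$ which has constant $L^2$ norm and satisfies \eqref{sum}. For every $T$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$.

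\subsection{Space-time regularity of $u$ and $w$}
It remains to derive \eqref{classu} and \eqref{classw} from \eqref{sum}. Choose $\chi\in C_0^\infty(\R_t)$ equal to $1$ on $[0,T]$, and a compact interval $I$ whose interior contains the support of $\chi$. Write $a_N=a_N(u,I)$. Lebesgue norms are now taken on $\R\times I$, and constants may depend on $u$, $\chi$, $I$ and $s$. We will use the implication
\begin{equation}\label{gain}
f\in X^{\alpha,b}\ \text{ and }\ \|Q_{2N}f\|_{X^{\alpha,b}}\lesssim a_N\ \text{ for all }N
\quad\Longrightarrow\quad f\in X^{\alpha+s,b}.
\end{equation}
It is trivial for $s=0$, and follows from \eqref{sum} for $s>0$.

We know that $u\in L^4$. For $s>0$, the Littlewood--Paley characterization of $W^{s,4}$, Minkowski's inequality and $P_{2N}=P_{2N}Q_N$ give
\[
\|u\|_{L^4_TW^{s,4}_x}^2\lesssim\|u\|_{L^4}^2+\sum_NN^{2s}\|P_{2N}u\|_{L^4}^2\lesssim1+\sum_NN^{2s}a_N^2<\infty.
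\]
Next, $(u-Q_Nu)^2$ has spectrum in $[-2N,2N]$, so
\[
\|Q_{2N}(u^2)\|_{L^2}\le\|(Q_Nu)(2u-Q_Nu)\|_{L^2}\lesssim a_N.
\]
By \eqref{gain}, $\chi u^2\in X^{s,0}$. Thus $(\partial_t+\cH\partial_x^2)(\chi u)=\chi'u+\frac12\partial_x(\chi u^2)$ belongs to $X^{s-1,0}$, and \eqref{raise} gives $\chi u\in X^{s-1,1}$. This proves \eqref{classu}.

On $[0,T]$ we have $w=-\frac i2P_{hi}f$, where
\[
f=\chi\Pi_1(Eu)=f_1+f_2,\qquad f_1=\chi\Pi_1v,\qquad f_2=\chi\Pi_1(Eu_-).
\]
By the definition of $a_N$ and by \eqref{prod1},
\[
\|\Pi_N(Eu)\|_{L^2}+\|\Pi_N(Eu_-)\|_{L^2}+\|\Pi_Nv\|_{L^2}\lesssim a_N.
\]
From $Eu=2i\partial_xE$, \eqref{eqEv}, \eqref{supp} and \eqref{cald} we also obtain
\begin{align*}
\|\cL\Pi_N(Eu)\|_{L^2_tH^{-1}_x}&\lesssim\|\Pi_N(E\,\partial_xu_-)\|_{L^2}\lesssim a_N,\\
\|\cL\Pi_Nv\|_{L^{4/3}}&=\big\|\Pi_N\big(E\,\partial_xP_-(|u_+|^2)\big)\big\|_{L^{4/3}}\lesssim a_N,\\
\|\partial_x\Pi_N(Eu_-)\|_{L^2}&\le\|\Pi_N\partial_xE\|_{L^4}\|u_-\|_{L^4}+\|\Pi_N(E\,\partial_xu_-)\|_{L^2}\lesssim a_N.
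\end{align*}
In view of \eqref{raise} and \eqref{dual}, these bounds give, for all $N\ge1$,
\[
\|\Pi_Nf\|_{X^{-1,1}}+\|\Pi_Nf_1\|_{X^{0,3/5}}+\|\Pi_Nf_2\|_{X^{1,0}}\lesssim a_N.
\]
The functions $f,f_1,f_2$ have spectrum in $[1,\infty)$, so \eqref{gain} shows that $f\in X^{s-1,1}$, $f_1\in X^{s,3/5}$ and $f_2\in X^{s+1,0}$. By Lemma \ref{embed}, $f\in Y^s$. As $P_{hi}$ is bounded on $Y^s$, this proves \eqref{classw}, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
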